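# Elementary divisors of the integral structures on modular forms of full level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge3$ and $r\ge1$, and let $p\nmid N$ be prime. The modular forms of weight $k$ and level $\Gamma(Np^r)$ over $\mathbb Q_p(\zeta_{Np^r})$ contain two natural lattices: the forms integral at $\infty$, and the forms integral at every cusp. Kling computed the exponent of their quotient. We study the whole module, in every weight $k\ge2$. For $r=1$ we determine it up to isomorphism in terms of mod $p$ modular forms of level $N$. For arbitrary $r$ we determine its length and the distribution of its elementary divisors, with relative error $O(1/(kpr))$ uniformly in $N$. Both results also hold for cusp forms.

## 1 Introduction

Fix integers $N\ge3$ and $r\geq 1$ and a prime $p\nmid N$. Put $R=\mathbb Z_p[\zeta_{Np^r}]$, $\pi=1-\zeta_{p^r}$ and $\mathbb F=R/\pi$. Let $\mathfrak X$ be the Katz–Mazur model of $X(Np^r)$ over $R$, with modular sheaf $\omega$ and cuspidal divisor $\mathfrak C$. Write $M_k$ for the module of forms of weight $k$ and level $\Gamma(Np^r)$ whose $q$-expansion at $\infty$ has coefficients in $R$, and $S_k$ for its cuspidal part. The forms integral at all cusps are the sections of $\omega^k$ on $\mathfrak X$. We study the finite modules
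$$Q_k=M_k/H^0(\mathfrak X,\omega^k),\qquad Q_k^0=S_k/H^0(\mathfrak X,\omega^k(-\mathfrak C)).$$
With $d$ the rank of $M_k$, write
$$Q_k\simeq\bigoplus_{i=1}^dR/\pi^{a_i},\qquad 0\le a_1\le\dots\le a_d .$$

Earlier work mostly concerns the exponent of such quotients. Deligne and Rapoport [DR73, VII.3] bounded it for $\Gamma_0(p)$, and Conrad [Con17] extended their use of intersection theory to higher powers of $p$. Česnavičius, Neururer and Saha [CNS24] bounded the denominators of newforms on $\Gamma_0(N)$ by automorphic methods. Edixhoven [Edi06, §2] described an entire quotient, for weight two cusp forms on $\Gamma_0(Np)$. When $p=2$ his answer involves weight one forms in characteristic $2$.

Full level was treated by Kling [Kli23]. Set
$$e_0=0,\qquad e_l=p^{l-1}(pl-l+1)\quad(l\ge1).$$
His main theorem says that $a_d=ke_r$ for even $k$ and $p^r>3$. We recover this without either restriction in Proposition 2.4, and then turn to the other $a_i$. For $r=1$ we find all of them.

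**Theorem 1.1.** *Let $r=1$ and $k\ge2$. Let $d_m$ be the dimension of the space of Katz modular forms of weight $m$ and level $\Gamma(N)$ over $\mathbb F$. For every $j\ge1$,*
$$\#\{i:a_i\ge j\}=\sum_{a=0}^{p-1}\sum_{b=0}^{p-2}d_{kp-j-a-b}.$$
*The same formula holds for $Q_k^0$ if $d_m$ is the dimension of the space of Katz cusp forms.*

Riemann–Roch gives $d_m$ for $m\ne1$, whereas $d_1$ also counts forms that do not lift to characteristic zero. Thus the phenomenon found by Edixhoven occurs at full level for every prime and every weight $k\geq2$.

For general $r$, let $\delta=\#\mathrm{SL}_2(\mathbb Z/Np^r\mathbb Z)/24$ be the degree of $\omega$, so that $d=(k-1+6/(Np^r))\delta$ for $k\geq2$. Let $\mu$ be the probability measure on $[0,e_r]$ which is uniform on each interval $(e_{l-1},e_l]$ and satisfies
$$\mu(\{0\})=\frac1{p^r+p^{r-1}},\qquad \mu([0,e_l])=p^{l-r}\quad(1\le l\le r).$$
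For real $w,t\ge0$ put
$$V(w,t)=\delta w\int\min(wx,t)\,d\mu(x),\qquad \psi(w,t)=\delta w\,\mu(\{x:wx\le t\}).$$

**Theorem 1.2.** *For all $r\ge1$, $k\ge2$ and all integers $j\ge0$,*
$$\operatorname{length}Q_k[\pi^j]=\sum_{i=1}^d\min(a_i,j)=\int_0^1\!\!\int_0^1V(k-x-y,j)\,dx\,dy+O(k\delta p^{r-1}).$$
*In particular,*
$$\operatorname{length}Q_k=\frac{\delta p^{r-1}}2\Big((k-1)^2+\frac16\Big)\Big(pr-r+\frac1{p+1}\Big)\Big(1+O\Big(\frac1{kpr}\Big)\Big).$$
*The implied constants are absolute. The lengths of $Q_k^0[\pi^j]$ and $Q_k^0$ satisfy the same estimates.*

The error is $O(1/(kpr))$ times $d\cdot ke_r$. So the theorem gives the asymptotic distribution of the ratios $a_i/(ke_r)$ whenever $kp^r\to\infty$, however $N$ varies. For example, let $k=2$ and $p\to\infty$. Then the numbers $a_i/e_r$ have limiting density $1-t^2/2$ on $[0,1]$ and $(2-t)^2/2$ on $[1,2]$. Limit laws for pairs of norms on high powers of a fixed line bundle were studied by Chen and Maclean [CM15]. Here the law is explicit, and the weight may stay bounded.

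We can also bound the individual $a_i$. Let $\sigma=\delta/(p^r+p^{r-1})$, and let $g$ be the genus of a component of the special fiber.

**Theorem 1.3.** *For all $r\geq1$, $k\ge2$ and all integers $j\ge0$,*
$$\psi(k-2,j+1)+\sigma\ \le\ \#\{i:a_i\le j\}+g-1\ \le\ \psi(k,j).$$
*For $j<(k-2)p$ both bounds equal $(k+j)\sigma$.*

For $r\ge2$ we do not obtain an exact formula for every $a_i$.

The paper is arranged as follows. Section 2 expresses $Q_k$ in terms of the components of the special fiber that miss $\infty$. Section 3 proves Theorem 1.1 by matching an upper bound from Igusa curves with explicit modular functions. Section 4 proves Theorem 1.3 by a vanishing argument. That argument costs two units of weight, so it says little for small $k$. To remove this loss, in Section 5 we push $\mathcal O_{\mathfrak X}$ forward to a curve of level $\Gamma_1(p^r)$ and filter it by Cartier duality. After twisting by $\omega^k$, the graded pieces behave like modular sheaves of real weight $k-x-y$. Section 6 deduces Theorem 1.2.

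### 1.1 Notation

We fix an embedding of $\overline{\mathbb Q}\subset\mathbb C$ into $\overline{\mathbb Q}_p$, and put $\zeta_n=e^{2\pi i/n}$ and $q=e^{2\pi i\tau}$. With $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the expansion of $f$ at the cusp $0$ is $f|S$. Line bundles are written additively in intersection numbers. Inequalities, minima and roundings of divisors are taken coefficientwise. All implied constants are absolute.

## 2 The quotient

### 2.1 The special fiber

We use the following facts from [KM85, Chapters 10, 12, 13] and [Kli23, §§2–4].

1. The scheme $\mathfrak X$ is regular, and projective and flat over $R$. Its special fiber $\bar{\mathfrak X}$ is reduced. The components are smooth, geometrically connected Igusa curves of level $p^r$, indexed by $\mathbb P^1(\mathbb Z/p^r\mathbb Z)$. The cusp $a/c$ meets $\Lambda_{(a:c)}$.
2. Distinct components $\Lambda_{(a:c)}$ and $\Lambda_{(a':c')}$ meet exactly at the $s=(p-1)\#\mathrm{SL}_2(\mathbb Z/N\mathbb Z)/24$ geometric supersingular points, with multiplicity $p^{2v_p(ac'-a'c)}$ at each.
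3. The order $\nu_\Lambda(f)$ of a form along $\Lambda$ is the least $\pi$-adic valuation of its coefficients at any cusp meeting $\Lambda$.
4. The dualizing sheaf is $\Omega\simeq\omega^2(-\mathfrak C)$, and $\omega\cdot\Lambda=-\Lambda^2=sp^{2r-1}=\sigma$.

The discriminant form gives $\mathfrak C\cdot\Lambda=12\sigma/(Np^r)$. Adjunction then gives $2g-2<\sigma$.

Let $\Lambda_\infty$ and $\Lambda_0$ be the components meeting $\infty$ and $0$. For $0\le i<r$, let $Y_i$ be the sum of the $\Lambda_{(a:c)}$ with $v_p(c)=i$, and put $Y_r=\Lambda_\infty$. Then $Y_0$ has $p^r$ components, and $Y_i$ has $\varphi(p^{r-i})$ for $i\ge1$. Set
$$Z_m=Y_0+\dots+Y_{m-1}\quad(1\le m\le r),\qquad Y=Z_r.$$
Summing the multiplicities in fact 2 and using $\bar{\mathfrak X}\cdot\Lambda=0$, we find for $\Lambda\subset Y_i$ that
$$Z_m\cdot\Lambda=\begin{cases}sp^{r+m-1}&m\le i,\\-sp^{r-m+2i}&m>i.\end{cases}\tag{2.1}$$

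**Lemma 2.1.** *Let $Z=\sum z_\Lambda\Lambda$ have real coefficients. If $z_\Lambda$ is a smallest coefficient, then $Z\cdot\Lambda\ge0$, with equality only if all coefficients are equal.*

*Proof.* We have $Z\cdot\Lambda=\sum_{\Lambda'\ne\Lambda}(z_{\Lambda'}-z_\Lambda)\,\Lambda'\cdot\Lambda$, and each $\Lambda'\cdot\Lambda$ is positive. ∎

### 2.2 Zariski decompositions

We compute the Zariski decomposition of $w\omega+tY$ along the special fiber (compare [Zar62]). Put $E_0=0$ and
$$E_l=p^{l-1}\Big(Z_r+(p-1)\sum_{m=r-l+1}^rZ_m\Big)\quad(1\le l\le r),\qquad E=E_r.$$
For $l\geq1$ and $i<r$, the coefficient of $Y_i$ in $E_l$ is $p^{l-1}((p-1)\min(l,r-i)+1)$. It is at most $e_l$, with equality for $i\le r-l$. Summing geometric series in (2.1) gives, for $l\ge1$ and $\Lambda\subset Y_i$,
$$(\omega+E_l)\cdot\Lambda=\begin{cases}\sigma(1-p^{2(i+l-r)})&i\le r-l,\\0&r-l\le i<r,\\ \delta p^{l-r}&i=r.\end{cases}\tag{2.2}$$
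In particular, $\omega+E$ has degree zero on every component of $Y$.

For $we_{l-1}\le t\le we_l$, let $P(w,t)$ be the point of the segment from $wE_{l-1}$ to $wE_l$ whose $Y_0$-coefficient is $t$. For $t\ge we_r$, let $P(w,t)=wE$.

**Lemma 2.2.** *Let $P=P(w,t)$.*

*(a) We have $0\le P\le\min(tY,wE)$ and $(w\omega+P)\cdot\Lambda_\infty=\psi(w,t)$. For $\Lambda\subset Y$, the number $(w\omega+P)\cdot\Lambda$ lies in $[0,w\sigma]$, and it vanishes unless $\Lambda$ has coefficient $t$ in $P$.*

*(b) If $P'\le tY$ is vertical and $(w\omega+P')\cdot\Lambda\ge0$ for all $\Lambda\subset Y$, then $P'\le P$. In particular, $P(w,t)$ is nondecreasing in $w$.*

*(c) The maximum of $w\omega\cdot B+\frac12B^2$ over real divisors $B\le tY$ supported on $Y$ is attained at $P$, and equals $V(w,t)$.*

*Proof.* Part (a) follows from (2.2) by linear interpolation.

For (b), suppose that the smallest coefficient of $P-P'$ is negative. It occurs at some $\Lambda\subset Y$ whose coefficient in $P$ is less than $t$. Then $(P-P')\cdot\Lambda\le0$ by (a), so all coefficients are equal by Lemma 2.1. This is impossible, since the coefficient of $\Lambda_\infty$ is nonnegative.

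For (c), replacing $P$ by $B$ changes the expression by $(w\omega+P)\cdot(B-P)+\frac12(B-P)^2$. Both terms are nonpositive. By (a), the derivative of the maximum with respect to $t$ is
$$(w\omega+P)\cdot\frac{\partial P}{\partial t}=(w\omega+P)\cdot Y=w\delta-\psi(w,t)=\frac{\partial V}{\partial t}$$
away from the break points. Both functions vanish at $t=0$. ∎

**Lemma 2.3.** *For integers $k,j\ge0$,*
$$H^0(\mathfrak X,\omega^k(jY))=H^0(\mathfrak X,\omega^k(\lfloor P(k,j)\rfloor)),\qquad M_k=H^0(\mathfrak X,\omega^k(kE)).$$
*If $f\in M_k$ has $\nu_{\Lambda_0}(f)=-ke_r$, then $f$ generates $\omega^k(kE)$ at every point of $Y$.*

*Proof.* Write the divisor of a nonzero form $f$ as $D_h+D_v$, with $D_h\ge0$ horizontal and $D_v$ vertical. Lemma 2.2(b) with $P'=-D_v$ gives the first equality. Letting $j$ grow gives the second.

In the last assertion, $D_v+kE$ is effective and has coefficient zero at $\Lambda_0$. Moreover $(D_v+kE)\cdot\Lambda=-D_h\cdot\Lambda\le0$ for $\Lambda\subset Y$. Lemma 2.1 forces $D_v=-kE$, and then $D_h$ misses $Y$. ∎

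### 2.3 An extremal form of weight one

For $v=(x,y)\in(\mathbb Q/\mathbb Z)^2\setminus\{0\}$, let $\mathfrak e_v$ be Hecke's Eisenstein series of weight one [Lan76, Chapter XV]. It is $(2\pi i)^{-1}$ times the Weierstrass zeta function at $x\tau+y$, corrected by a term linear in $(x,y)$. It satisfies $\mathfrak e_v|\gamma=\mathfrak e_{v\gamma}$. For $0\le x<1$ and $u=q^xe^{2\pi iy}$,
$$\mathfrak e_v=x-\frac12-\sum_{n\ge0}\frac{q^nu}{1-q^nu}+\sum_{n\ge1}\frac{q^nu^{-1}}{1-q^nu^{-1}}.$$
Define
$$\kappa(\tau)=\mathfrak e_{(1/p,\,0)}(p^r\tau)-\mathfrak e_{(1/p+1/N,\,0)}(p^r\tau).$$

**Proposition 2.4.** *We have $\kappa\in M_1$ and*
$$p^r(1-\zeta_p)\,\kappa|S\equiv1\pmod{1-\zeta_p}.\tag{2.3}$$
*Hence $\kappa$ generates $\omega(E)$ along $Y$, and $a_d=ke_r$ for every $k\ge1$.*

*Proof.* The transformation law shows that $\kappa$ has level $\Gamma(N)\cap\Gamma_1(p^r)$. Its constant term at $\infty$ is $-1/N$, and its other coefficients are integers. Next,
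$$p^r\kappa|S=(\mathfrak e_{(0,-1/p)}-\mathfrak e_{(0,-1/p-1/N)})(\tau/p^r).$$
Since $1-\zeta_p\zeta_N$ is a unit of $R$, this series is $(1-\zeta_p)^{-1}$ plus an integral series. This proves (2.3), so $\nu_{\Lambda_0}(\kappa)=-e_r$. Now apply Lemma 2.3 to the powers of $\kappa$. ∎

### 2.4 A local description of the quotient

Let $A$ be the ring of rational functions on $\mathfrak X$ that are regular at every point of $Y$. Let $J\subset A$ be the ideal of functions vanishing on the cusps that meet $Y$. For $D\ge0$ supported on $Y$, let $I(D)\subset A$ be the ideal of functions vanishing on $D$.

**Proposition 2.5.** *Let $k\ge2$ and $D_j=\min(jY,kE)$. Then*
$$Q_k[\pi^j]\simeq H^0(\mathfrak X,\omega^k(D_j)/\omega^k).$$
*Division by $\kappa^k$ induces isomorphisms $Q_k\simeq A/I(kE)$ and $Q_k^0\simeq J/(J\cap I(kE))$.*

*Proof.* On either fiber, duality gives $h^1(\omega^k)=h^0(\omega^{2-k}(-\mathfrak C))=0$. Likewise $h^1(\omega^k(-\mathfrak C))=h^0(\omega^{2-k})$, which on either fiber is $1$ for $k=2$ and $0$ for $k>2$. So for $L=\omega^k$ or $L=\omega^k(-\mathfrak C)$, the module $H^1(\mathfrak X,L)$ is free. Consequently
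$$H^0(L(D))/H^0(L)\simeq H^0(L(D)/L)$$
for every effective vertical $D$.

The first assertion is the case $D=D_j$, by Lemma 2.3. For $D=kE$ and $L=\omega^k$, this isomorphism factors through injections $Q_k\to A/I(kE)\to H^0(\mathcal O_{kE})$. Both are therefore bijective. The cuspidal case is the same. ∎

## 3 The case $r=1$

In this section $r=1$, so $E=pY$. Put $I_m=I(mY)$ for $m\ge0$ and $I_m=A$ for $m<0$. By Proposition 2.5, $Q_k[\pi^j]\simeq I_{kp-j}/I_{kp}$. Therefore
$$\#\{i:a_i\ge j\}=\dim_{\mathbb F}I_{kp-j}/I_{kp-j+1}.\tag{3.1}$$
For $Q_k^0$ the same holds with $J\cap I_m$ in place of $I_m$.

### 3.1 An upper bound

Let $\mathrm{Ig}$ be the Igusa curve of level $p$, with supersingular divisor $\Sigma$. It is obtained from $X(N)_{\mathbb F}$ by extracting a $(p-1)$st root of the Hasse invariant [KM85, 12.8], [Gro90, §5]. Frobenius twists of the base field do not affect the dimensions below. The cover is unramified at the cusps, $\mathcal O(\Sigma)$ is the pullback of $\omega$, and $\mathcal O_{\mathrm{Ig}}$ pushes forward to $\bigoplus_{b=0}^{p-2}\omega^{-b}$. Hence
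$$h^0(\mathrm{Ig},\mathcal O(m\Sigma))=\sum_{b=0}^{p-2}d_{m-b},\tag{3.2}$$
and similarly for sections vanishing at the cusps. Since $\mathrm{Ig}$ is irreducible, nonzero forms whose weights are distinct modulo $p-1$ have linearly independent expansions at any given cusp.

**Lemma 3.1.** *We have $\dim I_m/I_{m+1}\le\sum_{a=0}^{p-1}\sum_{b=0}^{p-2}d_{m-a-b}$, and likewise in the cuspidal case.*

*Proof.* Number the components of $Y$ as $\Lambda^0,\dots,\Lambda^{p-1}$. Suppose that $h\in I_m$ has order greater than $m$ along $\Lambda^0,\dots,\Lambda^{a-1}$. Near $Y$, the function $\pi^{-m}h$ is then a section of $\mathcal O(m\Lambda_\infty-\Lambda^0-\dots-\Lambda^{a-1})$. By fact 2, this sheaf restricts to $\mathcal O((m-a)\Sigma)$ on $\Lambda^a$.

Thus $I_m/I_{m+1}$ has a filtration whose $a$th quotient embeds in $H^0(\mathrm{Ig},\mathcal O((m-a)\Sigma))$. If $h\in J$, the resulting section vanishes at the cusps. Apply (3.2). ∎

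### 3.2 A lower bound

The translation $\tau\mapsto\tau+N$ permutes the components of $Y$ transitively.

**Lemma 3.2.** *Let $f$ be a Katz form of weight $m$ and level $\Gamma(N)$ over $\mathbb F$. There is $h_f\in I_m$, invariant under $\tau\mapsto\tau+N$, such that*
$$\pi^{-m}h_f|S\equiv(f|S)(\tau/p)\pmod\pi.$$
*If $f$ is cuspidal, we may take $h_f\in J$.*

*Proof.* Use the model of $X(N)$ over $\mathbb Z[1/N]$ on which $\infty$ is rational. By linearity we may assume that $f$ is defined over $\mathbb F_p$. Forms and cusp forms of weight $m\neq1$ lift to $\mathbb Z_{(p)}$. For $m\geq2$ this holds because the relevant $H^1$ is torsion-free, as in Proposition 2.5 (see also [Kat73, §1.7]).

If $m\ne1$, choose a lift $F$ and put $h_f=F(p\tau)/\kappa^m$. This lies in $A$ because $F(p\tau)\in M_m$. The congruence follows from (2.3).

If $m=1$, we use the two forms of weight $p$ attached to $f$, as in [Gro90] and [Edi06, §4]. Let $F_1$ lift the product of $f$ and the Hasse invariant, and let $F_2$ lift $f^p$. Then $F_1(p\tau)\equiv F_2(\tau)\pmod p$ at $\infty$, so
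$$h_f=\frac{F_2(\tau)-F_1(p\tau)}{p\,\kappa^p}$$
lies in $A$. At the cusp $0$,
$$\pi^{-1}h_f|S=-\frac{\pi^{p-1}}p\cdot\frac{(F_1|S)(\tau/p)-p^pF_2|S}{(p\pi\,\kappa|S)^p}.$$
The congruence follows from (2.3) and $-\pi^{p-1}/p\equiv1\pmod\pi$.

In both cases $h_f$ is invariant under translation by $N$, so it has order at least $m$ along all of $Y$. If $f$ is cuspidal, choose cuspidal lifts. ∎

The next function is built from a Klein form, as are the extremal forms of [Kli23, §5].

**Lemma 3.3.** *There is $z\in I_1$ with $1+z(\tau+N)=\zeta_p^{-N}(1+z(\tau))$.*

*Proof.* The Klein forms have weight $-1$ and satisfy
$$\mathfrak k_v|\gamma=\mathfrak k_{v\gamma},\qquad \mathfrak k_{v+n}^2=e^{2\pi i(v_1n_2-v_2n_1)}\mathfrak k_v^2\quad(n\in\mathbb Z^2)$$
[KL81, Chapter 2]. Their product expansions show that their inverses are holomorphic, including at the cusps. It follows that
$$\kappa'=\mathfrak k_{(1/p,0)}(p\tau)^{-2}=q^{1-1/p}\prod_{n\ge1}\frac{(1-q^{pn})^4}{(1-q^{pn-1})^2(1-q^{pn-p+1})^2}$$
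has weight $2$ and level $\Gamma(p)$, and lies in $M_2$.

The series $\kappa'|S=p^{-2}\mathfrak k_{(0,-1/p)}(\tau/p)^{-2}$ is $(p\pi)^{-2}$ times a unit. By Lemma 2.3, $u=\kappa'/\kappa^2$ is a unit of $A$. It is constant on $Y$, which is proper, reduced and geometrically connected. Let $u_0\in R^\times$ be its value at the cusp $0$, and take $z=u/u_0-1$. ∎

*Proof of Theorem 1.1.* Consider the elements
$$z^a\pi^bh_f\in I_m\qquad(0\le a\le p-1,\ \ 0\le b\le p-2),$$
where $f$ runs through a basis of the forms of weight $m-a-b$. We show that they are linearly independent modulo $I_{m+1}$.

Take a linear relation, and translate it by $Nt$ for $t=0,\dots,p-1$. Divide by $\pi^m$, expand at the cusp $0$, and reduce modulo $\pi$. If $\xi$ is the reduction of $\pi^{-1}z|S$, then Lemmas 3.2 and 3.3 give
$$\sum_{a=0}^{p-1}(\xi+Nt)^a\sum_{b=0}^{p-2}(f_{a,b}|S)(\tau/p)=0.$$
Here $f_{a,b}$ is the form of weight $m-a-b$ given by the coefficients of the relation. By Vandermonde's determinant, each inner sum vanishes. The weights in an inner sum are distinct modulo $p-1$, so every $f_{a,b}$ is zero.

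Thus equality holds in Lemma 3.1, and (3.1) finishes the proof. For cuspidal $f$ these elements lie in $J$, which gives the result for $Q_k^0$. ∎

**Example.** For $N=3$ and $p=2$ we have $d_m=m+1$ for $m\geq0$. Hence
$$Q_2\simeq R/16\oplus(R/8)^2\oplus(R/4)^2\oplus(R/2)^2.$$

**Remark 3.4.** By Theorem 1.1, the exponent of $Q_k^0$ is $kp-m_0$, where $m_0\leq4$ is the least weight of a nonzero Katz cusp form of level $\Gamma(N)$ over $\mathbb F$. In large weight this exceeds the bound stated in [Kli23, Corollary 4.29]. The degree used there is that of a power of $\omega^2(-\mathfrak C)$, which is the sheaf of cusp forms only in weight two.

## 4 Counting elementary divisors

From now on $r$ is arbitrary and $k\ge2$. The following is a form of Kawamata–Viehweg vanishing, which has a short proof on $\mathfrak X$.

**Lemma 4.1.** *Let $L$ be a line bundle on $\mathfrak X$, and let $\Delta$ be a vertical divisor with coefficients in $[0,1)$. If $(L-\Omega-\Delta)\cdot\Lambda>0$ for all $\Lambda$, then $H^1(\mathfrak X,L)=0$.*

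*Proof.* Otherwise, by duality, $\Omega\otimes L^{-1}$ has a nonzero section on $\bar{\mathfrak X}$. Let $Z$ be the sum of the components on which it is nonzero. The section vanishes on $\bar{\mathfrak X}-Z$, so for $\Lambda\subset Z$,
$$(\Omega-L)\cdot\Lambda\ge(\bar{\mathfrak X}-Z)\cdot\Lambda=-Z\cdot\Lambda.$$
Thus $(\Delta-Z)\cdot\Lambda<0$ for all $\Lambda\subset Z$. But the smallest coefficient of $\Delta-Z$ occurs on $Z$, contradicting Lemma 2.1. ∎

*Proof of Theorem 1.3.* The number $n(j)=\#\{i:a_i\le j\}$ is the dimension of the image of $H^0(\omega^k(jY))$ in $M_k/\pi M_k$. By fact 3, this is the dimension of its image under restriction to $\Lambda_\infty$.

By Lemma 2.3, that image embeds in $H^0(\Lambda_\infty,\omega^k(\lfloor P(k,j)\rfloor))$. The degree of this sheaf is at least $k\sigma>2g-2$ and at most $\psi(k,j)$. Riemann–Roch gives the upper bound.

For the lower bound, let $P=P(k-2,j+1)$ and $D=\lceil P\rceil-Y$, so that $D\le jY$. Put
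$$L=\omega^k(D-\Lambda_\infty)\simeq\omega^k(\lceil P\rceil),\qquad\Delta=\lceil P\rceil-P.$$
The class $L-\Omega-\Delta=\mathfrak C+(k-2)\omega+P$ is positive on every component, so $H^1(L)=0$. Every section of $\omega^k(D)$ on $\Lambda_\infty$ therefore lifts to $\mathfrak X$. The degree of this sheaf on $\Lambda_\infty$ is at least $\psi(k-2,j+1)+\sigma$, which gives the lower bound.

Finally, $\psi(w,t)=(w+t)\sigma$ for $t\le wp$. ∎

## 5 Filtering the structure sheaf

### 5.1 A curve of level $\Gamma_1(p^r)$

Let $W=\mathbb Z_p[\zeta_N]$. As a $W$-scheme, $\mathfrak Y=\mathfrak X\setminus\mathfrak C$ classifies elliptic curves $\mathcal E$ with a level $N$ structure of fixed determinant and a Drinfeld basis $(\alpha,\beta)$ of $\mathcal E[p^r]$. We normalize so that $\alpha=1/p^r$ on $\mathbb C/(\mathbb Z+\mathbb Z\tau)$. Let $G$ be the group of substitutions $(\alpha,\beta)\mapsto(u\alpha,\beta+b\alpha)$, and let
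$$\rho:\mathfrak X\to\mathfrak X_1=\mathfrak X/G.$$
Then $\deg\rho=p^{2r}-p^{2r-1}\le\sigma$. The sheaf $\omega$ descends to $\mathfrak X_1$, since it comes from level $N$.

Put $H=\langle\alpha\rangle$ and $\mathcal E'=\mathcal E/H$. Let $\beta'\in\mathcal E'$ be the image of $\beta$, and let $K\subset\mathcal E'$ be the kernel of the dual isogeny. We use the following facts [KM85, 1.11, 2.8, 5.5, 6.1]:

- The groups $H$ and $K$ are Cartier dual.
- A Drinfeld basis amounts to a generator $\alpha$ of $H$ and a point $\beta$ whose image generates $K$.
- The scheme $H^\times$ of generators of $H$ is finite flat of degree $\varphi(p^r)$.

Hence $\mathfrak Y_1=\mathfrak Y/G$ is the regular moduli scheme of curves $\mathcal E'$ with level $N$ structure and a point $\beta'$ of exact order $p^r$. Moreover
$$\mathfrak Y=H^\times\times_{\mathfrak Y_1}T,\tag{5.1}$$
where the $H$-torsor $T$ is the fiber of $\mathcal E\to\mathcal E'$ over $\beta'$.

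At a cusp meeting $Y_i$, both curves are Tate curves, with
$$H\cap\mu_{p^r}=\mu_{p^i},\qquad K\cap\mu_{p^r}=\mu_{p^{r-i}}=\langle p^i\beta'\rangle.\tag{5.2}$$
The stabilizer of this cusp in $G$ consists of the automorphisms
$$\zeta_{p^r}\mapsto\zeta_{p^r}^u,\qquad q^{1/Np^r}\mapsto\zeta_{p^r}^bq^{1/Np^r},\qquad u-1\equiv b\equiv0\pmod{p^{r-i}}.$$
So the corresponding completed local ring of $\mathfrak X_1$ is $W_i[[q_i]]$, where $W_i=W[\zeta_{p^{r-i}}]$ and $q_i=q^{1/Np^{r-i}}$. In particular, $\mathfrak X_1$ is regular and $\rho$ is flat.

The reduced curves $C_i=\rho(Y_i)$ are the components of the special fiber of $\mathfrak X_1$, and $C_i$ is an Igusa curve of level $p^i$ [KM85, 13.5]. The local rings at the cusps show that
$$\rho^*C_i=p^iY_i\quad(i<r),\qquad\rho^*C_r=\varphi(p^r)\Lambda_\infty.\tag{5.3}$$

### 5.2 Flags from Cartier duality

The next lemma is Newton interpolation on a cyclic subgroup, in dual form.

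**Lemma 5.1.** *Consider an elliptic curve over a flat $\mathbb Z_p$-scheme, with a point $\gamma$ of exact order $\ell$, a power of $p$. Let $U$ be a torsor under the Cartier dual of $\langle\gamma\rangle$. Let $\mathcal L_n\subset\mathcal O_U$ be the eigensheaf for the character $n\gamma$. Then $\mathcal L_n$ is a line bundle, locally generated by a unit of $\mathcal O_U$. The saturations of $\mathcal L_0+\dots+\mathcal L_n$, for $0\le n<\ell$, form a flag of subbundles with successive quotients*
$$\mathcal L_n(\Theta_n),\qquad\Theta_n=\sum_{c=1}^n\{c\gamma=0\}.$$

*Proof.* The assertions can be checked after a faithfully flat base change, so assume that $U$ is trivial. Then $\mathcal O_U$ is the linear dual of $\mathcal O_{\langle\gamma\rangle}$. The sheaf $\mathcal L_n$ is spanned by evaluation at $n\gamma$, which is a character of $U$ and hence a unit.

The relative Cartier divisor $B_n=\sum_{c=0}^n[c\gamma]$ is a finite flat subscheme of $\langle\gamma\rangle$. So $\mathcal O_{B_n}^\vee$ is a subbundle of $\mathcal O_U$, and it is the required saturation. The kernel of $\mathcal O_{B_n}\to\mathcal O_{B_{n-1}}$ is $\mathcal O(-B_{n-1})|_{[n\gamma]}$. Evaluation at $n\gamma$ identifies it with the ideal of $\Theta_n$. Dualizing gives the quotient. ∎

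Let $H'\subset H$ be the Cartier dual of $K/\langle p^{r-1}\beta'\rangle$. The lemma applies to $U=T$ and $U=H$ with $\gamma=\beta'$. It also applies to $U=H'$, with $\gamma$ the image of $\beta'$ in $\mathcal E'/\langle p^{r-1}\beta'\rangle$. On the generic fiber, $H=\mu_{p^r}$ is the disjoint union of $H'=\mu_{p^{r-1}}$ and $H^\times$.

For $U\in\{T,H,H',H^\times\}$, extend $\mathcal O_U$ across the cusps of the generic fiber by normalization. Only finitely many closed points of the regular surface $\mathfrak X_1$ remain. So there is a unique further extension to a vector bundle $\mathcal A(U)$ on $\mathfrak X_1$. By (5.1), and since $H^\times$ is unramified at the cusps of the generic fiber,
$$\rho_*\mathcal O_{\mathfrak X}=\mathcal A(H^\times)\otimes\mathcal A(T).\tag{5.4}$$

### 5.3 The degrees of the graded pieces

Put $\eta=k\delta p^{r-1}$. Call a real divisor $B=\sum_{i<r}b_iY_i$ *admissible* if $0\le B\le kE$. In that case $b_i\le kp^r(r-i)$.

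By (2.1), $|Z_m\cdot Y_i|$ is at most $\sigma p^{m-i}$ for $m\le i$, and at most $\sigma p^{i+1-m}$ for $m>i$. It follows that $|Y_i^2|\le2\sigma$, and that $Z_m\cdot B=O(k\sigma p^r(r-m+1))$ for admissible $B$. Since $\sum_{i<r}(r-i)p^i\le4p^{r-1}$, admissible divisors satisfy
$$\sigma\sum_{i<r}p^ib_i=O(\eta),\qquad\sum_{m=1}^rp^{m-1}|Z_m\cdot B|=O(\eta).\tag{5.5}$$

**Proposition 5.2.** *Let $U\in\{T,H,H'\}$, and let $\ell\in\{p^r,p^{r-1}\}$ be its degree. Then $\mathcal A(U)$ has an increasing flag of subbundles, with invertible quotients $L_0,\dots,L_{\ell-1}$, such that*
$$\rho^*L_n\cdot B=-\frac n\ell\,\omega\cdot B+O\Big(\frac{p^r}\ell\eta\Big)$$
*for every admissible $B$.*

*Proof.* Extend the $\mathcal L_n$ and the flag of Lemma 5.1 by saturation. We first check that the quotients are invertible at the cusps. It suffices to show that, over $W_i[[q_i]]$, the bundle and its subsheaves $\mathcal L_n$ come by base change from the discrete valuation ring $W_i$.

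For $H$ and $H'$ this follows from (5.2). Indeed, $K$ is the quotient of $\mu_{p^{r-i}}\times\mathbb Z$ that identifies $p^i\in\mathbb Z$ with the root of unity $p^i\beta'$. So the pair $(K,\beta')$ is defined over $W_i$.

For $T$, the completed stalk of $\rho_*\mathcal O_{\mathfrak X}$ is a product of rings $R[[q^{1/Np^r}]]$, and $G$ preserves the degree in $q$. The stalk is therefore the base change of the $W_i$-module of terms of degree less than that of $q_i$. This description respects the action of $G$ and multiplication by $\zeta_{p^r}$. Now $\mathcal A(T)$ is the sheaf of invariants under $\alpha\mapsto u\alpha$. Inside it, $\mathcal L_n$ is the part on which $\beta\mapsto\beta+\alpha$ acts by a prescribed power of $\zeta_{p^r}$. This proves the claim for $T$.

Thus $L_n=\mathcal L_n(\Theta_n)$ on $\mathfrak X_1$, since this holds in codimension one.

Next we bound the contribution of $\mathcal L_n$. For $H$ and $H'$ it is trivial. For $T$, the map $\rho^*\mathcal L_n\to\mathcal O_{\mathfrak X}$ is an isomorphism off the cusps. At a cusp meeting $Y_i$ it vanishes to order less than $p^i$, by the description above. Hence
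$$|\rho^*\mathcal L_n\cdot Y_i|\le p^i\,\mathfrak C\cdot Y_i\le4\sigma,$$
and $\rho^*\mathcal L_n\cdot B=O(\eta)$ by (5.5).

It remains to compute $\Theta_n$. Let $0<c<\ell$ and $v_p(c)=m-1$. The divisor $\{c\gamma=0\}$ is vertical, and (5.2) gives its multiplicities. It does not contain $C_i$ for $i\ge m$. For $i<m$, the point $c\gamma$ is a root of unity of order $\ell/p^{m-1}$ on the Tate curve. Thus $\rho^*\{c\gamma=0\}=(p^r/\ell)p^{m-1}Z_m$, and
$$\rho^*\Theta_n=\frac{p^r}\ell\sum_{m=1}^rp^{m-1}\Big(\Big\lfloor\frac n{p^{m-1}}\Big\rfloor-\Big\lfloor\frac n{p^m}\Big\rfloor\Big)Z_m=\frac n\ell E+\frac{p^r}\ell\sum_{m=1}^rO(p^{m-1})Z_m.$$
Here we used $E=\varphi(p^r)\sum_mZ_m+p^{r-1}Z_r$. Since $E\cdot B=-\omega\cdot B$, the result follows from (5.5). ∎

## 6 Computing the distribution

### 6.1 Line bundles on $\mathfrak X_1$

Let $\mathcal F$ be a vector bundle on $\mathfrak X_1$, and let $D$ be an effective divisor supported on $C_0,\dots,C_{r-1}$. Put
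$$\lambda(\mathcal F,D)=\operatorname{length}_WH^0(\mathfrak X_1,\mathcal F(D)/\mathcal F),$$
and let $|D|$ be the sum of the coefficients of $D$. For a line bundle $L$, write $\theta_L(D)=L\cdot D+\frac12D^2$.

**Lemma 6.1.**

*(a) There is a divisor $B$ with $0\le B\le D$ and $\lambda(L,D)\le\theta_L(B)+|B|$.*

*(b) If $\rho^*B$ is admissible, then $|B|=O(\eta/\deg\rho)$ and $\chi(L(B)/L)\ge\theta_L(B)-O(\eta/\deg\rho)$.*

*Proof.* (a) We induct on $|D|$, the case $D=0$ being trivial. If $(L+D)\cdot C_i<0$ for some $C_i\le D$, then $\lambda(L,D)=\lambda(L,D-C_i)$, and we are done. Otherwise choose any $C_i\le D$. Then
$$\lambda(L,D)\le\lambda(L,D-C_i)+(L+D)\cdot C_i+1.$$
Let $B'\le D-C_i$ be given by induction. Since $L+D$ is nonnegative on each component of $D$,
$$\theta_L(D)-\theta_L(B')=(L+D)\cdot(D-B')-\tfrac12(D-B')^2\ge(L+D)\cdot C_i.$$
So $B=D$ works.

(b) The first estimate follows from (5.3), (5.5) and $\deg\rho\le\sigma$. For the second, Riemann–Roch gives
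$$\chi(L(B)/L)=\theta_L(B)-\tfrac12\,\Omega_1\cdot B,$$
where $\Omega_1$ is the dualizing sheaf of $\mathfrak X_1/W$. Let $g_i$ be the genus of $C_i$. We have $2g_0-2<2s/(p-1)$, and §2.1 at level $p^i$ gives $2g_i-2<sp^{2i-1}$ for $i\ge1$. By adjunction,
$$\deg\rho\cdot(\Omega_1\cdot C_i)=\deg\rho\cdot(2g_i-2)-p^{2i}Y_i^2\le4\sigma p^{2i}.$$
If $\rho^*B=\sum b_iY_i$, then $\deg\rho\cdot(\Omega_1\cdot B)\le4\sigma\sum p^ib_i=O(\eta)$. ∎

### 6.2 Summing over the flag

Assume that $p^{r-1}\mid j$. By (5.3) there is a divisor $D$ on $\mathfrak X_1$ with $\rho^*D=\min(jY,kE)$. Put
$$\mathcal F_U=\omega^k\otimes\mathcal A(U)\otimes\mathcal A(T),\qquad\mathcal V(j)=\int_0^1\!\!\int_0^1V(k-x-y,j)\,dx\,dy.$$

**Proposition 6.2.** *Let $U\in\{H,H'\}$ have degree $\ell$. Then*
$$\lambda(\mathcal F_U,D)=\frac{p^r\ell}{\deg\rho}\,\mathcal V(j)+O(\eta).$$

*Proof.* Write $\eta'=p^r\eta/\ell$. List the pairs $(n,n')$ with $0\le n<\ell$ and $0\le n'<p^r$ so that $w=k-n/\ell-n'/p^r$ is nonincreasing. All these $w$ are positive, since $k\geq2$. The order refines the product order. So the flags of Proposition 5.2 give a flag of subbundles $\mathcal F_1\subset\mathcal F_2\subset\cdots$ of $\mathcal F_U$, whose invertible quotients $L_a$ satisfy
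$$\rho^*L_a\cdot B=w_a\,\omega\cdot B+O(\eta')\tag{6.1}$$
for every admissible $B$.

*Upper bound.* Left exactness of $H^0$ gives $\lambda(\mathcal F_U,D)\le\sum_a\lambda(L_a,D)$. By Lemma 6.1, (6.1) and Lemma 2.2(c),
$$\deg\rho\cdot\lambda(L_a,D)\le V(w_a,j)+O(\eta').$$

*Lower bound.* Let $B_a$ be the largest vertical divisor on $\mathfrak X_1$ with $\rho^*B_a\le P_a:=P(w_a,j)$. Lemma 2.2 gives $D\ge B_1\ge B_2\ge\dots\ge0$. Hence $\mathcal F'=\sum_a\mathcal F_a(B_a)$ lies between $\mathcal F_U$ and $\mathcal F_U(D)$.

Because the $B_a$ decrease, a local splitting of the flag identifies $\mathcal F'$ with $\bigoplus_a L_a(B_a)$. So $\mathcal F'/\mathcal F_U$ has a filtration with quotients $L_a(B_a)/L_a$, and
$$\lambda(\mathcal F_U,D)\ge\chi(\mathcal F'/\mathcal F_U)=\sum_a\chi(L_a(B_a)/L_a).$$

The rounding error $\Delta=P_a-\rho^*B_a$ has $Y_i$-coefficient in $[0,p^i)$. Lemma 2.2(a) and the bound $|Y_i^2|\le2\sigma$ give
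$$0\le(w_a\omega+P_a)\cdot\Delta\le k\sigma rp^r,\qquad|\Delta^2|\le8\sigma p^{2r-2}.$$
Both are $O(\eta)$, as $r\le p^{r-1}$. By Lemma 6.1(b), (6.1) and Lemma 2.2(c),
$$\deg\rho\cdot\chi(L_a(B_a)/L_a)\ge V(w_a,j)-O(\eta').$$

*Passage to the integral.* The two bounds show that
$$\deg\rho\cdot\lambda(\mathcal F_U,D)=\sum_aV(w_a,j)+O(p^r\ell\,\eta').$$
By Lemma 2.2, on $[0,k]$ the function $w\mapsto V(w,j)$ is a maximum of affine functions with slopes between $0$ and $k\,\omega\cdot E\le k\delta rp^r$. The mesh of our Riemann sum is at most $1/\ell$. Hence the average of the $V(w_a,j)$ is $\mathcal V(j)+O(\eta')$. Finally, $p^r\ell\,\eta'=p^{2r}\eta\le2\eta\deg\rho$. ∎

*Proof of Theorem 1.2.* Both $\sum_i\min(a_i,j)$ and $\mathcal V(j)$ are Lipschitz in $j$ with constant $k\delta$. So we may assume $p^{r-1}\mid j$, at a cost of $O(\eta)$. Lengths over $R$ and $W$ agree. Proposition 2.5 and (5.4) therefore give
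$$\operatorname{length}Q_k[\pi^j]=\lambda(\mathcal F_{H^\times},D).$$

Restriction of functions gives an exact sequence
$$0\to\mathcal F_H\to\mathcal F_{H'}\oplus\mathcal F_{H^\times}\to\mathcal G\to0,$$
with $\mathcal G$ supported on the special fiber. As $\mathcal G$ has projective dimension at most one, it has no associated closed points.

At the generic point of $C_i$ with $i<r$, the group $\langle p^{r-1}\beta'\rangle$ is multiplicative. Its dual $H/H'$ is then étale, so $H=H'\sqcup H^\times$ there and $\mathcal G$ vanishes. At the generic point of $C_r$, we have $H=\mu_{p^r}$ and $p$ is a uniformizer. There $\mathcal O_{H'\cap H^\times}=\mathcal O_{H'}/p$, so $\mathcal G$ has length $p^{r-1}\cdot p^r$.

It follows that the sequence stays exact on restriction to $D$. By (5.3) and (2.2),
$$\operatorname{length}(\mathcal G|_D)=p^{2r-1}\,C_r\cdot D\le p^{r-1}\,\Lambda_\infty\cdot kE\le\eta.$$
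Proposition 6.2 now gives
$$\lambda(\mathcal F_{H^\times},D)=\lambda(\mathcal F_H,D)-\lambda(\mathcal F_{H'},D)+O(\eta)=\frac{p^{2r}-p^{2r-1}}{\deg\rho}\,\mathcal V(j)+O(\eta).$$
The fraction equals $1$, which proves the first formula.

For the total length, take $j\ge ke_r$. Then $V(w,j)=\frac12w^2\,\omega\cdot E$ for $w\le k$. The divisor $Z_m$ has $p^r+p^{r-1}-p^{r-m}$ components, so
$$\omega\cdot E=\delta p^{r-1}\Big(pr-r+\frac1{p+1}\Big).$$
The integral of $(k-x-y)^2$ over the unit square is $(k-1)^2+\frac16$. This gives the second formula.

Lastly, $Q_k^0$ is a submodule of $Q_k$. The quotient is killed by $\pi^{ke_r}$, and it needs no more generators than there are cusps, namely $12\delta/(Np^r)$. Its length is therefore $O(k\delta r)=O(\eta)$. So both estimates also hold for $Q_k^0$. ∎
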